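\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\card}{Card}

\title{A short proof of Durand's characterization\\ of primitive substitutive sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Durand's theorem: a minimal sequence has finitely many derived sequences exactly when it is primitive substitutive.
\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the proof of a theorem of F.~Durand \cite{Du98}. A minimal sequence $Y$ can be cut at the occurrences of a prefix $u$. The pieces are the \emph{return words} over $u$, and numbering them produces the \emph{derived sequence} $\D_u(Y)$. The theorem says that \emph{only finitely many sequences $\D_u(Y)$ arise if and only if $Y$ is primitive substitutive}.

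The question goes back to G.~Rauzy, who knew why finiteness is sufficient (see \cite{Du12}). C.~Holton and L.~Zamboni \cite{HZ} independently obtained a related finiteness theorem, and Durand \cite{Du13} later extended his result to minimal morphic sequences. A textbook account is given by Durand and D.~Perrin \cite{DP}.

The harder half is necessity. Let $Y=\phi(X)$, where $X$ is the fixed point of a primitive substitution $\zeta$. The proof in \cite{Du98} has five steps:
\begin{enumerate}
\item the longest and the shortest of the words $\zeta^n(a)$ have comparable lengths;
\item the powers occurring in $Y$ have bounded exponent, by an argument of B.~Moss\'e \cite{Mo};
\item the return words over $u$ have length comparable to $|u|$, and their number is bounded;
\item each derived sequence of $X$ is fixed by a ``return substitution'', and these substitutions form a finite set;
\item the derived sequences of $Y$ are images of those of $X$ under finitely many morphisms.
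\end{enumerate}
Durand, B.~Host and C.~Skau \cite{DHS} shortened steps 2 and 3 by deducing them from linear recurrence. This gives the simplest earlier proof that we know.

Our observation is that step 5 is enough, provided that it is applied to $\phi\zeta^n$ instead of $\phi$, with $n$ adapted to $u$. It then shows that the derived sequences of $Y$ are images of \emph{one} derived sequence of $X$ under morphisms of bounded length. The bound is the single inequality~(\ref{key}) below. No return substitution is constructed, and fixed points need no separate treatment. We use neither the Perron--Frobenius theorem, nor bounded powers, nor linear recurrence, nor the fact that return words form a code. The estimates of step 3 come out as consequences. Both halves of the theorem rest on the same two lemmas, each a few lines long, and no outside result is invoked.

The ingredients have precedents. Morphisms that cut the $\zeta^n$-image of a return word into return words appear in \cite[Sections 4 and 5.1]{DuCob}. They serve there to compare eigenvalues, and their lengths are bounded by means of step 3. Images of the return words over a letter are also used by D.~Damanik and D.~Lenz \cite{DL} to prove linear recurrence. Lemma~\ref{far} is the classical overlap argument, as used in \cite{Du98,DHS}. For sufficiency we keep the construction of Rauzy and Durand \cite{Du98,Du12}, but we merge its two stages, so that primitivity is checked only once.

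Section 2 contains the definitions, the statement of the theorem, the two lemmas and the periodic case. Sufficiency is proved in Section 3 and necessity in Section 4. Section 5, which is not needed for the proof, records what else the argument gives.

\section{Definitions and notation}

\subsection{Words and sequences}

Alphabets are finite, and $\A^+$ is the set of non-empty words on the alphabet $\A$. For a sequence $Y=Y_0Y_1\cdots$, the words $Y_{[i,j]}=Y_i\cdots Y_j$ are the \emph{factors} of $Y$, and $i$ is an \emph{occurrence} of $Y_{[i,j]}$. The factors occurring at $0$ are the \emph{prefixes}. The same terms apply to words, and a word \emph{contains} its factors. A map $\A\to\B^+$ acts on words and sequences by concatenation.

An integer $p\geq1$ is a \emph{period} of $Y$ if $Y_{i+p}=Y_i$ for all $i\geq0$, and $Y$ is \emph{periodic} if it has a period. It is \emph{minimal} if each of its factors occurs infinitely often, with bounded gaps.

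\subsection{Primitive substitutions}

\begin{defn}
A \emph{substitution} $(\zeta,\B,\alpha)$ consists of a map $\zeta:\B\to\B^+$ and a letter $\alpha\in\B$ such that $\zeta(\alpha)$ begins with $\alpha$ and $|\zeta^n(\alpha)|\to\infty$. It is \emph{primitive} if, for some $k\geq1$, each word $\zeta^k(a)$ with $a\in\B$ contains every letter of $\B$.
\end{defn}

Exactly one sequence begins with $\alpha$ and is fixed by $\zeta$, namely the one having all the words $\zeta^n(\alpha)$ as prefixes. It is the \emph{fixed point} $X_\zeta$.

\begin{defn}
A sequence on $\A$ is \emph{primitive substitutive} if it equals $\phi(X_\zeta)$ for some primitive substitution $(\zeta,\B,\alpha)$ and some map $\phi:\B\to\A$.
\end{defn}

\subsection{Return words and derived sequences}

Let $Y$ be a minimal sequence on $\A$ and $u$ a non-empty prefix of $Y$. Cutting $Y$ just before each occurrence of $u$ gives a factorization $Y=w_0w_1w_2\cdots$. The words $w_i$ are the \emph{return words} over $u$. Their lengths are bounded, so they form a finite set. We list this set in order of first appearance as $\Theta_u(1),\dots,\Theta_u(d)$, and put $\N_u=\{1,\dots,d\}$. Replacing each $w_i$ by its number gives the \emph{derived sequence} $\D_u(Y)$. Every letter of $\N_u$ occurs in it, and
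\[
\Theta_u(\D_u(Y))=Y .
\]

\begin{thm}[Durand]\label{main}
A sequence is primitive substitutive if and only if it is minimal and has finitely many derived sequences.
\end{thm}

Minimality is implicit in the statement of \cite{Du98}, where, as here, derived sequences are defined only for minimal sequences. The next two lemmas are used in both directions.

\begin{lem}\label{cut}
Let $u$ be a non-empty prefix of a minimal sequence $Y$. Suppose that $Y=\eta(E)$, where $E$ is a sequence, $\E$ is the set of its letters and $\eta:\E\to\A^+$. If each piece $\eta(E_i)$ starts at an occurrence of $u$ in $Y$, then there is a map $\lambda:\E\to\N_u^+$ such that
\[
\D_u(Y)=\lambda(E)\quad\text{and}\quad\Theta_u\lambda=\eta .
\]
\end{lem}

\begin{proof}
The piece $\eta(E_i)$ and the next one both start at occurrences of $u$, so the occurrences of $u$ cut $\eta(E_i)$ into return words. This piece is followed by $u$ in $Y$, hence the cuts are given by the occurrences of $u$ in the word $\eta(E_i)u$. They therefore depend only on the letter $E_i$. Let $\lambda(E_i)$ be the list of the numbers of the return words obtained.
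\end{proof}

\begin{lem}\label{far}
Let $u$ be a non-empty prefix of a non-periodic minimal sequence $Y$. If $u$ contains every factor of $Y$ of length $\ell$, then every return word over $u$ has length at least $\ell$.
\end{lem}

\begin{proof}
Suppose that $u$ occurs at $t$ and at $t+p$, with $0<p<\ell$. Then any two letters of $u$ at distance $p$ are equal. Every word $Y_{[i,i+p]}$ has length at most $\ell$, so it is contained in $u$. Thus $Y_i=Y_{i+p}$ for all $i$, a contradiction.
\end{proof}

We now dispose of periodic sequences, which are clearly minimal.

\begin{lem}\label{per}
A periodic sequence $Y$ is primitive substitutive and has finitely many derived sequences.
\end{lem}

\begin{proof}
Let $p$ be the least period of $Y$, and let $w$ be the word $0\,1\cdots(p-1)$ on $p$ letters. The substitution sending every letter to $ww$ is primitive, and $i\mapsto Y_i$ maps its fixed point $www\cdots$ to $Y$.

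If $u$ is a prefix with $|u|\geq p$, then any occurrence $t>0$ of $u$ is a period of $Y$, hence a multiple of $p$. So $u$ occurs exactly at the multiples of $p$, and $\D_u(Y)=111\cdots$. Only finitely many prefixes are shorter.
\end{proof}

\section{Finiteness is sufficient}

\begin{thm}\label{suff}
A minimal sequence $Y$ with finitely many derived sequences is primitive substitutive.
\end{thm}

\begin{proof}
By Lemma~\ref{per} we may assume that $Y$ is not periodic. Infinitely many prefixes have the same derived sequence $D$; let $u$ be one of them. We label each position of $Y$ by the return word in which it lies and by its place in that word. That is, we put
\[
\CC=\{(a,k):a\in\N_u,\ 1\leq k\leq|\Theta_u(a)|\},\qquad
\psi(a)=(a,1)\cdots(a,|\Theta_u(a)|),
\]
and $Z=\psi(D)$. Sending $(a,k)$ to the $k$-th letter of $\Theta_u(a)$ maps $Z$ to $Y$. It is thus enough to show that $Z$ is the fixed point of a primitive substitution.

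The factor $\Theta_u(a)u$ of $Y$ contains $u$ as a prefix, as a suffix, and nowhere else. Hence wherever it occurs in $Y$, the word $\psi(a)$ occurs in $Z$. As $Y$ is minimal, there is an integer $R\geq2$ such that every factor of $Z$ of length $R$ contains every letter of $\CC$.

Choose a prefix $v$ with $\D_v(Y)=D$, longer than $u$ and long enough to contain every factor of $Y$ of length $R\card(\CC)$. Each occurrence of $v$ is an occurrence of $u$, so Lemma~\ref{cut} applies to $Y=\Theta_v(D)$. It gives a map $\lambda$ with $\lambda(D)=D$ and $\Theta_u\lambda=\Theta_v$. By Lemma~\ref{far}, for every $a\in\N_u$,
\[
|\psi\lambda(a)|=|\Theta_u\lambda(a)|=|\Theta_v(a)|\geq R\card(\CC)\geq R\,|\psi(a)| .
\]
So we can cut $\psi\lambda(a)$ into $|\psi(a)|$ words of length at least $R$. Call the $k$-th one $\tau(a,k)$. This defines $\tau:\CC\to\CC^+$ with $\tau\psi=\psi\lambda$, whence
\[
\tau(Z)=\psi\lambda(D)=Z .
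\]
In particular $\tau(Z_0)$ begins with $Z_0$. Each word $\tau(a,k)$ is a factor of $Z$ of length at least $R\geq2$, so it contains every letter of $\CC$. Therefore $(\tau,\CC,Z_0)$ is a primitive substitution with fixed point $Z$.
\end{proof}

\section{Finiteness is necessary}

Let $(\zeta,\B,\alpha)$ be a primitive substitution, $X=X_\zeta$ and $Y=\phi(X)$, where $\phi:\B\to\A$. The factors of $X$ of length $2$ all lie in some prefix $\zeta^j(\alpha)$, and for some $k$ every word $\zeta^k(a)$ contains $\alpha$. Replacing $\zeta$ by $\zeta^{j+k}$, which has the same fixed point, we may assume that
\begin{equation}\label{two}
\text{for every $a\in\B$, the word $\zeta(a)$ contains every factor of $X$ of length $2$.}
\end{equation}
We put $\ell_n=\max_{a\in\B}|\zeta^n(a)|$.

\begin{lem}\label{all}
For all $n\geq0$ and $a\in\B$, the word $\zeta^{n+2}(a)$ contains every factor of $X$ of length $\ell_n$. In particular $X$ and $Y$ are minimal.
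\end{lem}

\begin{proof}
By primitivity every letter of $\B$ occurs in $X$, and so, by (\ref{two}), in every word $\zeta(b)$. Hence $|\zeta^{n+1}(b)|\geq\ell_n$ for all $b\in\B$. A factor of length $\ell_n$ of $X=\zeta^{n+1}(X)$ thus lies in some $\zeta^{n+1}(X_iX_{i+1})$, and by (\ref{two}) this word lies in $\zeta^{n+2}(a)$.

Since $X=\zeta^{n+2}(X)$ and $\ell_n\to\infty$, it follows that $X$ is minimal, and then so is $Y$.
\end{proof}

\begin{thm}\label{nec}
The sequence $Y$ has finitely many derived sequences.
\end{thm}

\begin{proof}
By Lemma~\ref{per} we may assume that $Y$ is not periodic. Cut $X$ before each letter $\alpha$. This writes $X=\theta(E)$, where $E=\D_\alpha(X)$ has a finite set of letters $\E$, and each word $\theta(e)$ begins with $\alpha$. Put
\[
N=\sum_{e\in\E}|\zeta^3\theta(e)| .
\]

Leaving aside finitely many prefixes, consider a prefix $u$ of $Y$ with $|u|\geq|\zeta^2(\alpha)|$. Choose $n\geq0$ such that
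\[
|\zeta^{n+2}(\alpha)|\leq|u|<|\zeta^{n+3}(\alpha)| .
\]
By the first inequality, $u$ begins with $\phi\zeta^{n+2}(\alpha)$. So $u$ contains every factor of $Y$ of length $\ell_n$ (Lemma~\ref{all}), and every return word over $u$ has length at least $\ell_n$ (Lemma~\ref{far}).

Let $\eta=\phi\zeta^{n+3}\theta$, so that $Y=\eta(E)$. Each word $\eta(e)$ begins with $\phi\zeta^{n+3}(\alpha)$, hence with $u$ by the second inequality. Lemma~\ref{cut} gives a map $\lambda:\E\to\N_u^+$ with $\D_u(Y)=\lambda(E)$ and $\Theta_u\lambda=\eta$. For every $e\in\E$ we get
\begin{equation}\label{key}
\ell_n\,|\lambda(e)|\ \leq\ |\Theta_u\lambda(e)|\ =\ |\zeta^n(\zeta^3\theta(e))|\ \leq\ \ell_n\,|\zeta^3\theta(e)| .
\end{equation}
The words $\lambda(e)$, $e\in\E$, therefore have total length at most $N$. Every letter of $\N_u$ appears in one of them, so $\N_u\subseteq\{1,\dots,N\}$. Now $E$ and $N$ do not depend on $u$. Hence there are only finitely many possible maps $\lambda$, and finitely many sequences $\D_u(Y)=\lambda(E)$.
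\end{proof}

Theorem~\ref{suff}, Lemma~\ref{all} and Theorem~\ref{nec} together prove Theorem~\ref{main}.

\section{Remarks and perspectives}

In the first two subsections we keep the notation of Section 4, and $Y$ is not periodic.

\subsection{Number and length of return words}

Let $u$ and $n$ be as in the proof of Theorem~\ref{nec}. The word $u$ and each return word $w$ over $u$ have length at least $\ell_n$. Each of them lies in some $\eta(e)$, whose length is at most $N\ell_n$. Hence
\[
|u|/N\leq|w|\leq N|u|\quad\text{and}\quad\card(\N_u)\leq N .
\]
Up to finitely many short prefixes, these are the estimates of step 3 of the introduction. Inequality (\ref{key}) also leaves at most $(N+1)^N$ choices for $\lambda$. So $Y$ has at most $(N+1)^N+|\zeta^2(\alpha)|$ derived sequences, a bound that does not depend on $\phi$.

\subsection{Factors that are not prefixes}

For a non-empty factor $u$ of $Y$, write $Y=sY'$, where $|s|$ is the first occurrence of $u$. It is known that the sequences $\D_u(Y')$ also form a finite set (see \cite{HZ,Du13}). The same count proves this.

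We may assume that $|u|\geq2\ell_2$, so that $u$ contains some word $\phi\zeta^2(a)$. Let $n$ be the largest integer such that $u$ contains some word $\phi\zeta^{n+2}(a)$. The sequence $Y'$ has the same factors as $Y$, so it is minimal and not periodic. By Lemmas~\ref{all} and~\ref{far}, its return words over $u$ have length at least $\ell_n$.

By the maximality of $n$, the word $u$ lies in some $\phi\zeta^{n+3}(X_iX_{i+1})$, hence in $\phi\zeta^{n+4}(\alpha)$ by (\ref{two}). So each word $\phi\zeta^{n+4}\theta(e)$ begins with $su$. Moving its prefix $s$ to the end gives a word $\eta(e)$ beginning with $u$, and $Y'=\eta(E)$. Lemma~\ref{cut} and (\ref{key}) now apply to $Y'$, with $\zeta^4$ in place of $\zeta^3$, and we conclude as before.

\subsection{Non-primitive substitutions}

Our argument depends on primitivity through (\ref{two}). It does not give the later theorem of \cite{Du13}, that every minimal morphic sequence has finitely many derived sequences. We do not know whether that theorem has an equally direct proof.

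\end{document}
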